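\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\om}{{\overline{m}}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of a Sobolev class with derivatives bounded in different metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of A.A.~Vasil'eva's order estimates for the Kolmogorov widths of the class of periodic functions whose $r_j$th derivative in the $j$th variable is bounded in $L_{p_j}$, $1\le j\le d$. A single separation argument in the plane yields both the lower estimate and the explicit exponents. No results on the widths of intersections of balls are assumed.
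\end{abstract}

\section{Introduction}

This paper deals with the Kolmogorov widths in $L_q(\T^d)$ of the periodic Sobolev class given by the conditions
$$
\|\partial_j^{r_j}f\|_{L_{p_j}(\T^d)}\le 1, \quad j=1,\dots,d.
$$
Apart from some limiting cases, their orders were found by Vasil'eva \cite{vas}. We give a simpler proof of the two main theorems of \cite{vas}, with no additional restrictions on the parameters. The two remaining theorems of that paper follow by the same method. Our Theorems 1--4 are numbered as in the arXiv version of \cite{vas}.

The widths of finite-dimensional balls and of Sobolev classes for $q>2$ were estimated by Kashin \cite{kashin} and Gluskin \cite{gl81, gl83}. Intersections of balls and of Sobolev classes were studied by Galeev \cite{gal81, gal90} and Vasil'eva \cite{vas_balls, vas_sob}; see \cite{vas_besov} for a recent continuation. The proof in \cite{vas} starts from the theorem of \cite{vas_balls, vas_sob} on intersections of balls and refines it in eight cases. It then describes five types of polyhedra on which the exponent is affine, examines their vertices and edges, and passes to a limit to include $p_j\in\{2,q\}$. Here all these steps, including the theorem on intersections, are replaced by H\"older's inequality and one duality formula (Lemma \ref{dual}). The explicit exponents turn out to be the values of a function of two variables at the corners of a trapezoid.

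The duality formula is an instance of Fenchel's theorem \cite[\S 31]{rock}; our contribution is its use in this problem. The other ingredients are known. The discretization goes back to Maiorov \cite{maiorov} and is used in Galeev's form \cite{gal90}. As in \cite{vas_balls, vas}, we enclose an intersection of balls in an intermediate ball and inscribe Gluskin's sets $V_k$ in it. The distribution of dimensions among the dyadic blocks, based on the linear growth of the exponent near its minimum, is taken from \cite{vas}.

\begin{Def}
For a subset $M$ of a normed space $X$ and $n\in\Z_+$, the Kolmogorov width is
$$
d_n(M,X)=\inf_{\dim Y\le n}\ \sup_{x\in M}\ \inf_{y\in Y}\|x-y\|,
$$
where $Y$ runs over the linear subspaces of $X$.
\end{Def}

Throughout, $d\ge2$, $1<q<\infty$, $1<p_j<\infty$ and $r_j>0$. The constants in $\lesssim$, $\gtrsim$, $\asymp$ depend only on these parameters. We consider distributions on $\T^d=[0,2\pi]^d$ whose Fourier coefficients $c_{\overline k}$ vanish when $k_1\cdots k_d=0$. The Weyl derivative $\partial_j^{r}$ multiplies $c_{\overline k}$ by $|k_j|^{r}e^{i\pi r\,{\rm sgn}(k_j)/2}$. The class $W=W^{\overline r}_{\overline p}(\T^d)$ consists of all such distributions with $\|\partial_j^{r_j}f\|_{L_{p_j}}\le1$, $1\le j\le d$. We write $L_p$ for $L_p(\T^d)$ and use real scalars. (The complex class lies between $W$ and $W+iW$, so its $n$-width lies between $d_{2n}(W,L_q)$ and $2d_n(W,L_q)$.)

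We set
$$
\rho=\Bigl(\sum_{j=1}^d\frac1{r_j}\Bigr)^{-1},\quad w_j=\frac{\rho}{r_j},\quad \frac1{p_0}=\sum_{j=1}^d\frac{w_j}{p_j},\quad q_*=\min\{q,2\},\quad s_*=\frac q{q_*}.
$$
The weights $w_j$ are positive and sum to $1$. In the notation of \cite{vas}, $\rho=\langle\overline r\rangle/d$ and $1/p_0=\langle\overline r\rangle/\langle\overline p\circ\overline r\rangle$.

We begin with the explicit estimates. Let
$$
\theta_1=\rho,\qquad \theta_2=\rho+\frac1{q_*}-\frac1{p_0},\qquad
\theta_3=\begin{cases}\frac q2\bigl(\rho+\frac1q-\frac1{p_0}\bigr), & q>2,\\ +\infty, & q\le2.\end{cases}
$$

\begin{Trm}\label{explicit}
Let
\begin{gather}
\rho+\frac1q-\frac1{p_0}>0,\label{emb}\\
\sum_{i=1}^d\frac1{r_i}\Bigl(\frac1{p_i}-\frac1{p_j}\Bigr)<1,\quad j=1,\dots,d.\label{bal}
\end{gather}
Assume that one of the following conditions holds:
\begin{itemize}
\item[\rm (i)] $\min\{\theta_1,\theta_2,\theta_3\}$ is attained for exactly one index;
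\item[\rm (ii)] $p_1=\dots=p_d=q_*$ and $\theta_1\ne\theta_3$.
\end{itemize}
Then $d_n(W,L_q)\asymp n^{-\min\{\theta_1,\theta_2,\theta_3\}}$, $n\in\N$. If $\theta_1<\min\{\theta_2,\theta_3\}$, condition \eqref{bal} can be omitted.
\end{Trm}

\begin{Rem}
This statement contains all six cases of \cite[Theorem 1]{vas}:
\begin{center}
\begin{tabular}{lll}
case & assumptions & exponent\\ \hline
1 & all $p_j\ge q$ & $\theta_1$\\
2(a) & $q\le2$, all $p_j\le q$ & $\theta_2$\\
2(b) & $q\le2$, $\min p_j<q<\max p_j$, $p_0\ne q$ & $\min\{\theta_1,\theta_2\}$\\
3(a) & $q>2$, all $p_j\le2$, $\theta_2\ne\theta_3$ & $\min\{\theta_2,\theta_3\}$\\
3(b) & $q>2$, all $p_j\ge2$, $\theta_1\ne\theta_3$ & $\min\{\theta_1,\theta_3\}$\\
3(c) & $q>2$, $\min p_j<2<\max p_j$, (i) holds & $\min\{\theta_1,\theta_2,\theta_3\}$
\end{tabular}
\end{center}
Indeed, $\theta_2-\theta_1=1/q_*-1/p_0$. Unless all $p_j$ equal $q_*$, this difference is positive when all $p_j\ge q_*$ and negative when all $p_j\le q_*$. In case 1 we also have $\theta_3>\theta_1$. Hence (i) or (ii) holds in each row. Since \eqref{bal} is automatic for equal $p_j$, it is not needed in case 1; this is \cite[Remark 1]{vas}.
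\end{Rem}

We turn to the general estimate, in which \eqref{bal} is not assumed. For $\alpha\in\R^d$ we write $|\alpha|=\sum_j|\alpha_j|$. Let
$$
D=\{\alpha\in[0,\infty)^d:\ 1\le|\alpha|\le s_*\}.
$$
Whenever a point $\alpha\in D$ is given, $s$ stands for $|\alpha|$. For $1\le s\le s_*$ and $u\in\R$ we put
$$
\varphi_s(u)=\begin{cases}0, & u\le1/q,\\[2pt] \frac{s-1}{2}\cdot\frac{u-1/q}{1/2-1/q}, & 1/q<u<1/q_*,\\[2pt] su-1/q_*, & u\ge1/q_*.\end{cases}
$$
If $q\le2$, then $s=1$ and the middle line is absent. Let $\Pi(\alpha)\subset\R^2$ be the convex hull of the points $(1/p_j,\,r_j\alpha_j)$, $1\le j\le d$, and let
\begin{equation}\label{hdef}
h(\alpha)=\max_{(u,v)\in\Pi(\alpha)}\bigl(v-\varphi_s(u)\bigr),\qquad \theta=\min_Dh.
\end{equation}

\begin{Rem}\label{same}
The lines $u=1/q$ and $u=1/q_*$ cut $\Pi(\alpha)$ into polygons on which $v-\varphi_s(u)$ is affine. So the maximum in \eqref{hdef} is attained at a vertex of $\Pi(\alpha)$ or at a point where an edge crosses one of these lines. Hence $h(\alpha)$ is the largest of the numbers
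$$
r_j\alpha_j-\varphi_s(1/p_j)\quad(1\le j\le d)\qquad\text{and}\qquad(1-\lambda)r_i\alpha_i+\lambda r_j\alpha_j-\varphi_s(u),
$$
where $u\in\{1/q,1/q_*\}$, $1/p_i<u<1/p_j$ and $u=(1-\lambda)/p_i+\lambda/p_j$. These are exactly the expressions that define $h$ (for $q\le2$) and $\tilde h$ (for $q>2$) in \cite[Theorem 2]{vas}. Each of them is affine in $\alpha\in D$.
\end{Rem}

\begin{Trm}\label{general}
Suppose that $\theta>0$; this is so whenever \eqref{emb} holds. If $h$ has only one minimum point on $D$, then
$$
d_n(W,L_q)\asymp n^{-\theta},\quad n\in\N.
$$
The lower estimate $d_n(W,L_q)\gtrsim n^{-\theta}$ holds without either assumption.
\end{Trm}

The last two theorems concern parameters that violate \eqref{bal}.

\begin{Trm}\label{noncomp}
If all $p_j\le q$ and \eqref{bal} fails for some $j$, then $W$ is not a relatively compact subset of $L_q$.
\end{Trm}

\begin{Trm}\label{two}
Let $d=2$, $p_2<q<p_1$ and $\varkappa:=r_2/(1/p_2-1/p_1)\le1$. Put $\eta_1=\rho$ and $\eta_2=\varkappa(1/q_*-1/p_1)$. For $q\le2$ put $\eta_3=+\infty$, and for $q>2$ put
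$$
\eta_3=\hat s\varkappa(1/q-1/p_1),\qquad \hat s=\bigl(1-\varkappa(1-2/q)\bigr)^{-1}.
$$
If $\min\{\eta_1,\eta_2,\eta_3\}$ is attained for exactly one index, then $d_n(W,L_q)\asymp n^{-\min\{\eta_1,\eta_2,\eta_3\}}$.
\end{Trm}

The numbers $\lambda r_2$ and $\mu r_2$ in \cite[Theorem 4]{vas} are $\varkappa(1/q-1/p_1)$ and $\varkappa(1/2-1/p_1)$. If $p_2\ge2$, then $\eta_2\ge r_2>\eta_1$, so $\eta_2$ can be dropped. The hypothesis $\theta_{j_*}=\min_{j\ne j_*}\theta_j$ printed in part 2(b) of that theorem is read here as a strict inequality.

\section{Auxiliary assertions}

Besides Khintchine's inequality, we use three classical results.

Let $L_p^N$ be $\R^N$ with the \emph{normalized} norm $\|x\|_p=(N^{-1}\sum_i|x_i|^p)^{1/p}$, and let $B_p^N$ be its unit ball. With $a_+=\max\{a,0\}$, we have
\begin{equation}\label{incl}
B_p^N\subset N^{(1/p-1/\sigma)_+}B_\sigma^N,\quad 1\le p,\sigma<\infty.
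\end{equation}
For $\om\in\N^d$ put $m=|\om|$. Let ${\cal T}_\om$ be the space of real trigonometric polynomials with frequencies in $\{\overline k:\ 2^{m_j-1}\le|k_j|<2^{m_j},\ 1\le j\le d\}$, and let $\delta_\om$ be the Fourier projection onto it. The constants in the next two theorems depend on $p$, $r$, $d$, but not on $\om$.

\begin{trma}\label{mult}
{\rm (A consequence of the Marcinkiewicz multiplier theorem; see \cite[\S1.5]{nik}.)} Let $1<p<\infty$, $r>0$. Then $\|\delta_\om f\|_{L_p}\lesssim\|f\|_{L_p}$ for $f\in L_p$, and $\|\partial_j^rf\|_{L_p}\asymp2^{rm_j}\|f\|_{L_p}$ for $f\in{\cal T}_\om$.
\end{trma}

\begin{trma}\label{mz}
{\rm (Marcinkiewicz discretization; see \cite[Ch.~X, Theorem 7.5]{zyg}, \cite[Theorem B]{gal90}.)} There are linear bijections $A_\om:{\cal T}_\om\to\R^{2^m}$, independent of $p$, such that $\|A_\om f\|_p\asymp\|f\|_{L_p}$ for every $1<p<\infty$.
\end{trma}

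\begin{trma}\label{kg}
{\rm (See \cite{kashin, gl83}.)} If $2<q<\infty$ and $k,N\in\N$, then $d_k(B_2^N,L_q^N)\le C(q)(N/k)^{1/2}$.
\end{trma}

Theorem \ref{kg} is usually stated for $k\le N/2$. The other $k$ follow by monotonicity, since the width vanishes for $k\ge N$.

We set
$$
M_\om=\bigcap_{j=1}^d2^{-r_jm_j}B_{p_j}^{2^m}.
$$
Since $\delta_\om$ commutes with $\partial_j^{r_j}$, Theorems \ref{mult} and \ref{mz} give $C^{-1}M_\om\subset A_\om\delta_\om W\subset CM_\om$ with $C$ independent of $\om$. The operators $A_\om^{-1}:L_q^{2^m}\to L_q$ and $A_\om\delta_\om:L_q\to L_q^{2^m}$ are uniformly bounded. Applying them to approximating subspaces, we get
\begin{equation}\label{discr}
d_k(\delta_\om W,L_q)\lesssim d_k(M_\om,L_q^{2^m})\lesssim d_k(W,L_q),\quad k\in\Z_+.
\end{equation}

\section{A duality formula and estimates of the widths of finite-dimensional sets}

For $\alpha\in D$ and $0\le t\le s$ we set
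$$
\psi(s,t)=\max\Bigl\{\frac tq,\ \frac{t-s+1}{q_*}\Bigr\},\qquad
H(\alpha,t)=\max_{1\le j\le d}\Bigl(r_j\alpha_j-\frac t{p_j}\Bigr)+\psi(s,t).
$$
In the lower estimate, $n^s$ will be the dimension of a block, and $n^{-t}$ the proportion of nonzero coordinates of a test vector.

\begin{Lem}\label{dual}
For each $\alpha\in D$ we have $h(\alpha)=\min_{0\le t\le s}H(\alpha,t)$.
\end{Lem}
\begin{proof}
The function $\varphi_s$ is continuous and convex: its slopes are $0\le\frac{s-1}{1-2/q}\le s$ for $q>2$, and $0$, $1$ for $q\le2$. Hence $tu-\varphi_s(u)$ is bounded above on $\R$ exactly when $0\le t\le s$. In that case its maximum is attained at $u=1/q$ or $u=1/q_*$, so
\begin{equation}\label{conj}
\max_{u\in\R}\bigl(tu-\varphi_s(u)\bigr)=\psi(s,t).
\end{equation}
Thus $v-\varphi_s(u)\le v-tu+\psi(s,t)\le H(\alpha,t)$ on $\Pi(\alpha)$, that is, $h(\alpha)\le H(\alpha,t)$.

Conversely, $\Pi(\alpha)$ does not meet the open convex set $\{(u,v):\ v>\varphi_s(u)+h(\alpha)\}$, so some line separates them. This line is not vertical, because the open set projects onto the whole $u$-axis. Writing it as $v=a+tu$, we have
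$$
r_j\alpha_j\le a+t/p_j\quad(1\le j\le d),\qquad a+tu\le\varphi_s(u)+h(\alpha)\quad(u\in\R).
$$
The second inequality forces $0\le t\le s$ and, by \eqref{conj}, $a+\psi(s,t)\le h(\alpha)$. The first one then gives $H(\alpha,t)\le h(\alpha)$.
\end{proof}

\begin{Lem}\label{upper}
Let $\om\in\N^d$, $l>0$ and $\alpha=\om/l\in D$. Then
$$
d_{\lfloor2^l\rfloor}(M_\om,L_q^{2^m})\lesssim2^{-lh(\alpha)}.
$$
If $s=s_*$, the same bound holds for $d_0(M_\om,L_q^{2^m})$.
\end{Lem}
\begin{proof}
Put $y=2^l$ and $N=2^m=y^s$. Let the maximum in \eqref{hdef} be attained at the convex combination $(1/p,v)=\sum_j\lambda_j(1/p_j,r_j\alpha_j)$. By H\"older's inequality,
$$
\|x\|_p\le\prod_j\|x\|_{p_j}^{\lambda_j}\le y^{-v},\quad x\in M_\om.
$$
So it is enough to approximate $B_p^N$ in $L_q^N$ with error at most $C(q)y^{\varphi_s(1/p)}$.

If $p\ge q$ or $s=s_*$, then $\varphi_s(1/p)=s(1/p-1/q)_+$, and by \eqref{incl} the zero subspace suffices. This proves the second assertion and covers all $q\le2$.

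Let $q>2$ and $p<q$. By Theorem \ref{kg}, some subspace of dimension at most $\lfloor y\rfloor$ approximates $B_2^N$ with error $\lesssim b:=y^{(s-1)/2}$. If $p\le2$, then by \eqref{incl} it approximates $B_p^N$ with error $\lesssim N^{1/p-1/2}b=y^{s/p-1/2}$, as required. If $2<p<q$, we separate the coordinates of modulus greater than $\tau$ from the others and get
$$
B_p^N\subset\tau^{1-p/2}B_2^N+\tau^{1-p/q}B_q^N,\quad\tau>0.
$$
For $\tau^{p/2-p/q}=b$ this gives the error $\lesssim b^{\frac{1/p-1/q}{1/2-1/q}}=y^{\varphi_s(1/p)}$.
\end{proof}

Let $V_k\subset\R^N$ be the set of vectors with $k$ coordinates equal to $\pm1$ and the others equal to $0$. The next estimate is due to Gluskin \cite{gl81, gl87}. For completeness we prove it by averaging and duality; for related arguments see \cite{gl87, mr}.

\begin{Lem}\label{lower}
If $1\le k\le N$ and $1\le n\le N/2$, then
$$
d_n(V_k,L_q^N)\gtrsim\min\{(k/N)^{1/q},\ (k/n)^{1/q_*}\}.
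$$
\end{Lem}
\begin{proof}
Let a subspace $Y$ with $\dim Y\le n$ approximate $V_k$ with error $R$, and let $P=(P_{ij})$ be the orthogonal projection onto $Y$. Put $\beta=k/N$, $q'=q/(q-1)$ and $\langle x,z\rangle=N^{-1}\sum_i x_iz_i$. Since $x-Px\perp Y$, for $x\in V_k$ we have
$$
\beta-\|Px\|_2^2=\langle x,x-Px\rangle\le R\|x-Px\|_{q'}\le R\bigl(\beta^{1/q'}+\|Px\|_{q'}\bigr).
$$
Let $x$ be uniformly distributed on $V_k$. Then $\E x_i^2=\beta$ and $\E x_ix_j=0$ for $i\ne j$. Hence $\E\|Px\|_2^2=\beta\,{\rm tr}\,P/N\le\beta n/N\le\beta/2$, and
$$
\beta/2\le R\bigl(\beta^{1/q'}+\E\|Px\|_{q'}\bigr).
$$
If $q\ge2$, then $\E\|Px\|_{q'}\le\E\|Px\|_2\le(\beta n/N)^{1/2}$, and the claim follows.

If $q<2$, we fix the support of $x$ and apply Khintchine's inequality to the signs. As $\sum_jP_{ij}^2=P_{ii}\le1$ and $q'>2$, we get for each $i$
$$
\E|(Px)_i|^{q'}\lesssim\E\Bigl(\sum_jP_{ij}^2x_j^2\Bigr)^{q'/2}\le\E\sum_jP_{ij}^2x_j^2\le\beta.
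$$
Thus $\E\|Px\|_{q'}\lesssim\beta^{1/q'}$ and $R\gtrsim\beta^{1/q}$.
\end{proof}

\section{Proof of Theorem \ref{general}}

{\bf Positivity of $\theta$.} A maximum is at least the mean with weights $w_j$. Since $w_jr_j=\rho$, this gives
\begin{equation}\label{mean}
H(\alpha,t)\ge g(s,t):=\rho s-\frac t{p_0}+\psi(s,t).
\end{equation}
For $0\le t\le s$ we have $g(s,t)\ge(s-t)\rho+t(\rho+1/q-1/p_0)$. So \eqref{emb} and Lemma \ref{dual} imply $\theta>0$.

\medskip
{\bf The lower estimate.} By Lemma \ref{dual}, there are $\alpha\in D$ and $t\in[0,s]$ with $H(\alpha,t)=\theta$. We set
$$
a=\max_j(r_j\alpha_j-t/p_j),\quad m_j=\lceil\alpha_j\log_2n\rceil+1,\quad N=2^m,\quad k=\lceil Nn^{-t}\rceil.
$$
Then $2n\le2^dn^s\le N\le4^dn^s$, $1\le k\le N$ and $k/N\asymp n^{-t}$. For $x\in n^{-a}V_k$ and each $j$,
$$
\|x\|_{p_j}\asymp n^{-a-t/p_j}\le n^{-r_j\alpha_j}\asymp2^{-r_jm_j}.
$$
Hence $n^{-a}V_k\subset CM_\om$. By \eqref{discr} and Lemma \ref{lower},
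$$
d_n(W,L_q)\gtrsim n^{-a}\min\{n^{-t/q},\ n^{(s-t-1)/q_*}\}=n^{-H(\alpha,t)}=n^{-\theta}.
$$

\medskip
{\bf The upper estimate.} Let $\theta>0$, and let $\hat\alpha$ be the only minimum point of $h$. There is $c\in(0,\theta/s_*]$ such that
\begin{equation}\label{sharp}
h(\alpha)\ge\theta+c|\alpha-\hat\alpha|,\quad\alpha\in D.
\end{equation}
Indeed, by Remark \ref{same}, $D$ is a finite union of polytopes on which $h$ is affine. For small $c$ the inequality holds at all their vertices, and it extends to each polytope by convexity of the norm.

Put $\varepsilon=c/(4\theta)$ and $K=\sup_{z\in\R^d}\sum_{\om\in\N^d}2^{-\varepsilon|\om-z|}<\infty$. Given $n\in\N$, we set
$$
\nu=\log_2(n/K),\qquad\Delta_\om=|\om-\nu\hat\alpha|,\qquad k_\om=\lfloor2^{\nu-\varepsilon\Delta_\om}\rfloor
$$
($\nu$ may be negative). Then $\sum_\om k_\om\le n$. We claim that
\begin{equation}\label{block}
d_{k_\om}(M_\om,L_q^{2^m})\lesssim n^{-\theta}2^{-c\Delta_\om/2},\quad\om\in\N^d.
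\end{equation}

If $\nu-\varepsilon\Delta_\om\ge m$, the width is zero. Otherwise let $l=\max\{\nu-\varepsilon\Delta_\om,\ m/s_*\}$. Then $m/s_*\le l\le m$, so $\om/l\in D$. Moreover, $k_\om=\lfloor2^l\rfloor$ or $|\om/l|=s_*$. In both cases Lemma \ref{upper} bounds the width by $C2^{-lh(\om/l)}$. Using \eqref{sharp}, then $c|\hat\alpha|\le\theta$, and finally $\nu-l\le\varepsilon\Delta_\om$, we obtain
\begin{align*}
lh(\om/l)&\ge\theta l+c|\om-l\hat\alpha|\ge\theta l+c\Delta_\om-\theta|l-\nu|\\
&=\theta\nu+c\Delta_\om-2\theta(\nu-l)_+\ge\theta\nu+c\Delta_\om/2.
\end{align*}
This proves \eqref{block}.

Only finitely many $k_\om$ are nonzero. So, by \eqref{discr} and \eqref{block}, for $f\in W$ the series $\sum_\om\delta_\om f$ converges absolutely in $L_q$. Its sum has the same Fourier coefficients as $f$ and therefore equals $f$. Adding the approximating subspaces of the blocks, we get
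$$
d_n(W,L_q)\le\sum_{\om}d_{k_\om}(\delta_\om W,L_q)\lesssim n^{-\theta}\sum_\om2^{-c|\om-\nu\hat\alpha|/2}\lesssim n^{-\theta}.
$$
Theorem \ref{general} is proved. \qed

\section{Proof of Theorem \ref{explicit}}

Let $Q=\{(s,t):\ 1\le s\le s_*,\ 0\le t\le s\}$. Equality holds in \eqref{mean} exactly when all the numbers $r_j\alpha_j-t/p_j$ equal their mean $\rho s-t/p_0$, that is, when $\alpha=\alpha(s,t)$, where
$$
\alpha_j(s,t)=\frac1{r_j}\Bigl(\rho s+\frac t{p_j}-\frac t{p_0}\Bigr).
$$
These coordinates sum to $s$. Condition \eqref{bal} says that $\rho+1/p_j-1/p_0>0$ for all $j$, so it gives $\alpha(s,t)\in D$ for all $(s,t)\in Q$. By Lemma \ref{dual} and \eqref{mean},
\begin{equation}\label{reduce}
\theta=\min_Qg,\qquad\operatorname*{argmin}_Dh=\{\alpha(s,t):\ (s,t)\in\operatorname*{argmin}_Qg\}.
\end{equation}

If $q\le2$, then $Q$ is a segment on which $g$ is affine, with $g(1,0)=\theta_1$ and $g(1,1)=\theta_2$. If $q>2$, then $Q$ is a trapezoid. The two terms in $\psi$ agree on the diagonal from $(1,0)$ to $(q/2,q/2)$, so $g$ is affine on each of the two triangles cut off by this diagonal. At the corners,
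$$
g(1,0)=\theta_1,\quad g(1,1)=\theta_2,\quad g(q/2,q/2)=\theta_3,\quad g(q/2,0)=q\theta_1/2>\theta_1.
$$
In both cases $\theta=\min\{\theta_1,\theta_2,\theta_3\}$.

Under (i), $g$ has only one minimum point. Under (ii), we have $\theta_1=\theta_2\ne\theta_3$, so all minimum points of $g$ have the same $s$, while $\alpha(s,t)$ does not depend on $t$. Either way $h$ has only one minimum point by \eqref{reduce}, and Theorem \ref{general} applies.

Finally, \eqref{reduce} requires $\alpha(s,t)\in D$ only at the minimum points of $g$. If $\theta_1<\min\{\theta_2,\theta_3\}$, the only such point is $(1,0)$, and $\alpha(1,0)=(w_1,\dots,w_d)\in D$ whether or not \eqref{bal} holds. \qed

\section{Proof of Theorems \ref{noncomp} and \ref{two}}

\begin{proof}[\bf Proof of Theorem \ref{noncomp}]
The numbers $(1/p_i-1/q)/r_i$ are nonnegative. Their sum is at least $1$, because \eqref{bal} fails for some $j$ and $1/q\le1/p_j$. Hence there is $\alpha\in D$ with $s=s_*$ and $r_i\alpha_i\le s_*(1/p_i-1/q)$ for all $i$. Since $\psi(s_*,s_*)=s_*/q$, Lemma \ref{dual} gives $\theta\le H(\alpha,s_*)\le0$. By the lower estimate in Theorem \ref{general}, $d_n(W,L_q)$ does not tend to zero.
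\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{two}]
If $t\ge\varkappa s$, then
$$
r_2\alpha_2-t/p_2\le r_2s-t/p_2\le-t/p_1\le r_1\alpha_1-t/p_1.
$$
For such $t$ the function $H(\alpha,t)=r_1\alpha_1-t/p_1+\psi(s,t)$ strictly increases in $t$, since $1/p_1<1/q\le1/q_*$. So the minimum in Lemma \ref{dual} is attained only for $t\le\varkappa s$. For $d=2$ we have $\alpha_1(s,t)=w_1(s-t/\varkappa)$, which lies in $[0,s]$ when $0\le t\le\varkappa s$. Therefore \eqref{reduce} holds with $Q$ replaced by $Q'=Q\cap\{t\le\varkappa s\}$. On the side $t=\varkappa s$ we have $\alpha_1(s,t)=0$ and hence $g=\psi(s,t)-t/p_1$.

If $q\le2$, then $Q'$ is a segment, and $g$ is affine on it with end values $\eta_1$ and $\eta_2$. If $q>2$, the diagonal of $Q$ cuts $Q'$ into two polygons on which $g$ is affine. The first is the triangle with vertices $(1,0)$, $(1,\varkappa)$, $(\hat s,\varkappa\hat s)$, where $g$ takes the positive values $\eta_1$, $\eta_2$, $\eta_3$. On the second, $g=\rho s+t(1/q-1/p_0)$ is homogeneous. Its vertices are $(1,0)$, $(\hat s,\varkappa\hat s)$ and their multiples $(q/2,0)$, $(q/2,\varkappa q/2)$ with factors at least $1$, so it contains no further minimum points.

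Thus $\theta=\min\{\eta_1,\eta_2,\eta_3\}>0$, the minimum point is unique, and Theorem \ref{general} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vas} A.A. Vasil'eva, ``Kolmogorov widths of a Sobolev class with constraints on derivatives in different metrics'', {\it Sb. Math.}, {\bf 215}:11 (2024), 1468--1498; arXiv:2402.11064.

\bibitem{kashin} B.S. Kashin, ``Diameters of some finite-dimensional sets and classes of smooth functions'', {\it Math. USSR-Izv.}, {\bf 11}:2 (1977), 317--333.

\bibitem{gl81} E.D. Gluskin, ``On some finite-dimensional problems of the theory of widths'', {\it Vestnik Leningrad. Univ.}, no.~13 (1981), 5--10 (in Russian).

\bibitem{gl83} E.D. Gluskin, ``Norms of random matrices and widths of finite-dimensional sets'', {\it Math. USSR-Sb.}, {\bf 48}:1 (1984), 173--182.

\bibitem{gal81} E.M. Galeev, ``The Kolmogorov diameter of the intersection of classes of periodic functions and of finite-dimensional sets'', {\it Math. Notes}, {\bf 29}:5 (1981), 382--388.

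\bibitem{gal90} E.M. Galeev, ``Kolmogorov widths of classes of periodic functions of one and several variables'', {\it Math. USSR-Izv.}, {\bf 36}:2 (1991), 435--448.

\bibitem{vas_balls} A.A. Vasil'eva, ``Kolmogorov widths of intersections of finite-dimensional balls'', {\it J. Complexity}, {\bf 72} (2022), 101649; arXiv:2103.16992.

\bibitem{vas_sob} A.A. Vasil'eva, ``Kolmogorov widths of an intersection of a finite family of Sobolev classes'', {\it Izv. Math.}, {\bf 88}:1 (2024), 18--42.

\bibitem{vas_besov} A.A. Vasil'eva, ``Kolmogorov widths of an intersection of Besov classes with dominating mixed smoothness in a Besov space'', arXiv:2606.11436.

\bibitem{rock} R.T. Rockafellar, {\it Convex Analysis}, Princeton Univ. Press, 1970.

\bibitem{maiorov} V.E. Maiorov, ``Discretization of the problem of diameters'', {\it Uspekhi Mat. Nauk}, {\bf 30}:6 (1975), 179--180 (in Russian).

\bibitem{nik} S.M. Nikol'skii, {\it Approximation of Functions of Several Variables and Imbedding Theorems}, Springer, 1975.

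\bibitem{zyg} A. Zygmund, {\it Trigonometric Series}, Vol.~II, 2nd ed., Cambridge Univ. Press, 1959.

\bibitem{gl87} E.D. Gluskin, ``Intersections of a cube with an octahedron are poorly approximated by subspaces of small dimension'', in {\it Approximation of Functions by Special Classes of Operators}, Vologda, 1987, 35--41 (in Russian).

\bibitem{mr} Yu.V. Malykhin, K.S. Ryutin, ``Widths and rigidity of unconditional sets and random vectors'', arXiv:2404.10098.

\end{thebibliography}

\end{document}
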